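# The Width of the Universal Order of Polar Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $N$ synthetic channels of a polar code, and call two of them comparable if one is degraded with respect to the other for every binary memoryless symmetric transmission channel. Mondelli, Hassani and Urbanke showed that the two known degradation rules give a partial order of width $\Theta(N/\log^{3/2}N)$. Roughly this many reliability computations therefore suffice to construct the code. They left open how much could be gained from further rules.

We show that the order formed by *all* universal degradation relations has width $(4\sqrt3/\pi+o(1))N/\log^2N$. Hence new rules exist, and together they gain a factor of order exactly $\sqrt{\log N}$. We also show that comparing Bhattacharyya parameters directly gives a polynomial gain. An explicit, channel-independent partition into chains yields the exact polar code, for any channel and any rate, from $O(N^{0.97})$ reliability computations.

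The first result rests on two facts. For indices of equal Hamming weight, the known rules are complete. For indices of different weight, a single additional one outweighs almost any rearrangement of the later bits, provided that the first bits are favorable.

**Index Terms:** Polar codes; partial order; stochastic degradation; construction problem; antichain; chain.

## I. Introduction

A polar code [2] of block length $N=2^n$ turns $N$ copies of a binary memoryless symmetric (BMS) channel $W$ into synthetic channels $W^u$, $u\in\{0,1\}^n$, and sends information over the best of them. To construct the code, one has to find out which these are. A single synthetic channel can be evaluated by density evolution [3] or by quantization [4], and the resulting ranking depends on $W$.

Part of the ranking, however, is the same for all $W$. Replacing a $0$ by a $1$ upgrades a synthetic channel [3], and so does replacing $01$ by $10$ [5], [6]. These two rules underlie channel-independent designs such as the $\beta$-expansion [7]. Mondelli, Hassani and Urbanke [1] measured their strength by the width of the order they generate, i.e., by the size of its largest antichain. They found the value $(\sqrt{6/\pi}+o(1))N/\log^{3/2}N$, and they observed that new degradation rules could lower it.

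Many further rules have since been found for the binary erasure channel (BEC) [8]–[12]. Yao et al. [13] converted such rules into comparisons of Bhattacharyya parameters and of error probabilities that hold for all BMS channels. To the best of our knowledge, none of these works improves the order of magnitude of the width in [1], or limits the improvement that is possible.

In this paper, we determine the asymptotic width of the full degradation order, including the constant. The result stays the same if degradation is relaxed to the less noisy relation. We then consider the order defined by the Bhattacharyya parameter alone, which is all that the construction problem of [1] requires, and we prove that its width is polynomially smaller than $N$.

Section II fixes the notation and defines the orders. Section III states the results. Section IV derives the bounds on the widths, and Section V concludes. The comparisons between individual synthetic channels, together with a counting lemma, are proved in the Appendix.

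## II. Preliminaries

### A. Reliability Measures and Degradation

We write $\log$ for the binary logarithm and $\ln$ for the natural one. A BMS channel is described by the law of its log-likelihood ratio $L\in(-\infty,\infty]$ given the input $0$. We use three functions of $|L|$:
$$D=\tanh(|L|/2),\qquad G=-\ln D,\qquad \rho=e^{-|L|}=\frac{1-D}{1+D}=\tanh(G/2).$$
The Bhattacharyya parameter is $Z=\mathbb E\sqrt{1-D^2}$. Given $|L|>0$, the sign of $L$ is negative with probability $\rho/(1+\rho)\le G/2$. Consequently, for $\alpha\in(0,1/2]$,
$$\mathbb E\big[e^{-\alpha L}\,\big|\,|L|\big]=\frac{\rho^\alpha+\rho^{1-\alpha}}{1+\rho}\le\min\{1,2\rho^\alpha\}.\tag{1}$$

We write $V\preceq V'$ if $V$ is *stochastically degraded* with respect to $V'$, i.e., if $V$ can be simulated from the output of $V'$. This implies that $V'$ is *less noisy* than $V$: every random variable that is encoded into the input has at least as much mutual information with the output of $V'$ as with the output of $V$. The following criterion is standard [14, Section 4.1].

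**Proposition 1 (Criterion for Degradation):** For a BMS channel $V$ and $d\in(0,1)$, let
$$\tau_V(d)=\frac{\mathbb E\,(D-d)_+}{1-d}.$$
Then $V\preceq V'$ if and only if $\tau_V(d)\le\tau_{V'}(d)$ for all $d\in(0,1)$. In that case, every continuous nondecreasing convex function of $D$ has at least as large a mean under $V'$ as under $V$.

### B. Synthetic Channels

Let $L_1,L_2$ be independent copies of the log-likelihood ratio of $W$. The channels $W^1$ and $W^0$ are given, respectively, by
$$L=L_1+L_2\qquad\text{and}\qquad e^{-L}=\frac{e^{-L_1}+e^{-L_2}}{1+e^{-L_1-L_2}}.\tag{2}$$
We call these operations a *sum node* and a *check node*. Both preserve degradation in each argument [14, Section 4.1]. At a check node $G=G_1+G_2$, and at a sum node $\rho\ge\rho_1\rho_2$. For a word $u=u_1\cdots u_n$, we set $W^u=((W^{u_1})^{\cdots})^{u_n}$.

Let $w(u)$ be the number of ones of $u$, called its *weight*, and let $z(u)$ be the number of zeros. With $w_i$ and $z_i$ denoting the numbers of ones and zeros before position $i$, define
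$$A(u)=\sum_{i:\,u_i=0}2^{-w_i},\qquad B(u)=\sum_{i:\,u_i=1}2^{-z_i},\qquad B^*(u)=\sum_{i:\,u_i=1}2^{-z_i/6}.$$

**Example 1 (The Functions $A$ and $B$):** We have $A(01100)=A(10001)=3/2$, while $B(01100)=1$ and $B(10001)=9/8$.

The log-likelihood ratio of $W^u$ is computed on a complete binary tree. The leaves carry independent copies of $L$, and the nodes at height $i$ apply the operation $u_i$. Index a leaf by $y\in\{0,1\}^n$, where $y_i$ records which child is taken at height $i$. The coordinates with $u_i=0$ form the *row* of the leaf, and those with $u_i=1$ form its *column*.

A *selection* of a node is a set of leaves obtained by descending to both children of each sum node and to one child of each check node. By induction, the root has $2^{A(u)2^{w(u)}}$ selections, each of them contains exactly one leaf of each column, and every row is a selection. Furthermore, (2) gives, for $\alpha\in(0,1]$,
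$$e^{-\alpha L_{\rm root}}\le\sum_{\text{selections }S}\ \prod_{y\in S}e^{-\alpha L_y}.\tag{3}$$

If $W$ is a BEC with erasure probability $x$, then $W^u$ is a BEC with erasure probability $f_u(x)$. Here $f_u=f_{u_n}\circ\cdots\circ f_{u_1}$, with $f_0(x)=2x-x^2$ and $f_1(x)=x^2$. The bounds $x\le f_0(x)\le2x$ and $1-x\le 1-f_1(x)\le2(1-x)$ give
$$f_u(x)\le\big(2^{A(u)}x\big)^{2^{w(u)}},\qquad 1-f_u(x)\le\big(2^{B(u)}(1-x)\big)^{2^{z(u)}}.\tag{4}$$
If $u$ starts with $0^k$ and $v$ starts with $1^k$, they also give
$$f_u(x)\ge\big(1-(1-x)^{2^k}\big)^{2^{w(u)}},\qquad 1-f_v(x)\ge\big(1-x^{2^k}\big)^{2^{z(v)}}.\tag{5}$$
For a general BMS channel with $Z=Z(W)$, it is known that $Z(W^1)=Z^2$ and $Z\sqrt{2-Z^2}\le Z(W^0)\le2Z-Z^2$. Hence, as noted in [13],
$$\sqrt{f_u(Z^2)}\le Z(W^u)\le f_u(Z).\tag{6}$$

### C. Partial Orders

**Definition 1 (Universal Orders):** Let $u,v\in\{0,1\}^n$. We write

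- $u\preceq_{\rm deg}v$ if $W^u\preceq W^v$ for every BMS channel $W$;
- $u\preceq_{\rm ln}v$ if $W^v$ is less noisy than $W^u$ for every BMS channel $W$;
- $u\preceq_Zv$ if $Z(W^u)\ge Z(W^v)$ for every BMS channel $W$.

These relations are antisymmetric because distinct words have distinct polynomials $f_u$ [12]. The first one implies the other two. All three are preserved by adding a common prefix, and $\preceq_{\rm deg}$ is also preserved by adding a common suffix.

**Proposition 2 (Addition and Left Swap [3], [5], [6]):** We have $0\preceq_{\rm deg}1$ and $01\preceq_{\rm deg}10$.

A *chain* is a set of pairwise comparable words, and an *antichain* is a set of pairwise incomparable words. The *width* of an order is the largest size of an antichain. By Dilworth's theorem [15], it equals the least number of chains in a partition of $\{0,1\}^n$.

### D. Construction Problem

**Definition 2 (Construction Problem [1]):** The *fixed performance (FP)* problem asks for all $u$ with $Z(W^u)<\gamma$, for a given threshold $\gamma$. The *fixed rate (FR)* problem asks for $\lfloor NR\rfloor$ words with the smallest values of $Z(W^u)$, for a given rate $R$.

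Suppose that we have a partition into $K$ chains of $\preceq_Z$. The solution of either problem is then described by one cut point per chain. Binary search solves the FP problem with at most $K\log(2N/K)$ evaluations of $Z$ [1].

For the FR problem, $O(Kn^2)$ evaluations suffice. In each round, evaluate the middle element of the undecided part of every chain. Take the median of these values, weighted by the lengths of the parts, and locate it in every chain by binary search. This decides at least a quarter of the undecided words, so there are $O(n)$ rounds.

## III. Statement of the Main Results

**Theorem 1 (Width of the Degradation Order):** Let $N=2^n$. Both $\preceq_{\rm deg}$ and $\preceq_{\rm ln}$ have width
$$\frac{4\sqrt3}{\pi}\,\frac{N}{\log^2N}\,(1+o(1)).$$

This theorem accounts for every valid degradation rule, whether or not it has been discovered. It shows that degradation reduces the FP problem to $O(N\log\log N/\log^2N)$ evaluations. The same holds if reliability is measured by the mutual information or by the error probability. It also shows that no channel-independent partition into degradation chains can have $o(N/\log^2N)$ parts. The next result shows that the Bhattacharyya order is not subject to this limit.

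**Theorem 2 (Width of the Bhattacharyya Order):** The order $\preceq_Z$ satisfies the following bounds.

- *Upper bound:* there is an explicit partition of $\{0,1\}^n$ into at most $26(n+1)\cdot1.952^n$ chains. Hence, for every BMS channel, threshold and rate, the FP and FR problems can be solved exactly with $O(N^{0.97})$ evaluations of Bhattacharyya parameters.
- *Lower bound:* there is an antichain of size $2^{\lfloor n/5\rfloor}$.

The two halves of Theorem 1 come from the following results, which are proved in Appendices A and B.

**Theorem 3 (Equal Weights):** Let $u$ and $v$ have the same length and the same weight. The following are equivalent: (i) $v$ is obtained from $u$ by a sequence of left swaps $01\to10$; (ii) $u\preceq_{\rm deg}v$; (iii) $u\preceq_{\rm ln}v$.

**Example 2 (Rules that Do Not Extend):** On every BEC, the word $10c01$ is at least as reliable as $01c10$, for any word $c$ [9], [11]. By Theorem 3, none of these relations is a universal degradation relation. In particular, $0110$ and $1001$ are incomparable under $\preceq_{\rm deg}$.

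**Theorem 4 (Different Weights):** Let $u$ and $v$ have the same length. If
$$w(v)>w(u),\qquad B^*(u)\le2^{-32},\qquad A(v)\le1/2,$$
then $u0\preceq_{\rm deg}v0$.

In words, suppose that $u$ starts with many zeros, that $v$ starts with many ones, and that neither word has an exceptionally long run afterwards. Then a larger weight is enough for degradation, wherever the ones are placed. In contrast, the rules of Proposition 2 require every prefix of $v$ to have at least the weight of the corresponding prefix of $u$.

## IV. Proof and Discussion

Let $m(n)$ be the largest number of words of length $n$ that share both the weight and the sum of the positions of their ones. Left swaps order the words of weight $w$ like the Young diagrams in a $w\times(n-w)$ box, and the sum of the positions determines the rank. Stanley [16] proved that no antichain of this poset is larger than its largest rank. Hence, an antichain of $\preceq_{\rm deg}$ within a single weight has at most $m(n)$ elements.

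The next estimate is classical (see [17]). Appendix C contains a short proof.

**Lemma 1 (Asymptotic Formula for $m(n)$):** We have $m(n)=(4\sqrt3/\pi+o(1))\,2^n/n^2$.

*Proof of Theorem 1.* A left swap decreases the sum of the positions. By Theorem 3, words with a common weight and a common sum form an antichain of $\preceq_{\rm ln}$, and thus also of $\preceq_{\rm deg}$. Both widths are therefore at least $m(n)$. It remains to bound the size of an antichain $\mathcal A$ of $\preceq_{\rm deg}$.

Let $n$ be large, and set
$$k=\lfloor(\log n)/4\rfloor,\qquad q=\lceil2\log n\rceil,\qquad r=\lceil4\log n\rceil.$$
Split each word into a *head* made of $\lceil\sqrt n\rceil$ blocks of $k$ bits, a *tail* made of the last $r+1$ bits, and a *body* made of the remaining $n'=n-o(n)$ bits. Call a block *constant* if it equals $0^k$ or $1^k$. Call a word *typical* if it has no run longer than $r$ and its head has at least $q$ constant blocks.

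In a uniformly random word, the number of constant blocks is binomial with mean at least $2n^{1/4}$. The fraction of words that are not typical is thus at most $n2^{-r}+e^{-\Omega(n^{1/4})}=O(n^{-3})$.

For a head with at least $q$ constant blocks, call the first $q$ of them its *digits*. Group together the heads that differ only in their digits. Each group has exactly $2^q$ members, which we number in lexicographic order.

Fix a group and a tail. Let $x$ and $y$ be typical words with this tail, whose heads belong to the group and have numbers $i<j$. The tail contains a zero, so we can write
$$x=p\,u\,0\,t,\qquad y=p\,v\,0\,t,$$
where $u$ starts with $0^k$ and $v$ starts with $1^k$. Since all runs have length at most $r$,
$$B^*(u)\le r\sum_{h\ge k}2^{-h/6}=o(1),\qquad A(v)\le r\sum_{h\ge k}2^{-h}=o(1).$$
By Theorem 4, $w(x)<w(y)$ implies $x\preceq_{\rm deg}y$. Hence, if both words belong to $\mathcal A$, then $w(x)\ge w(y)$.

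Consider the pairs $(i,w)$, consisting of a head number and a weight, that occur among the typical words of $\mathcal A$ with the fixed group and tail. By the previous paragraph, distinct pairs have distinct values of $i-w$. So there are at most $2^q+n$ pairs. For each pair, the bodies form an antichain within a single weight, so there are at most $m(n')$ of them. The group and the tail can be chosen in at most $2^{n-n'-q}$ ways. Altogether,
$$|\mathcal A|\le(1+n2^{-q})\,2^{n-n'}m(n')+O(2^n/n^3),$$
and Lemma 1 completes the proof. ∎

Let us now turn to the Bhattacharyya order. Here a favorable start suffices even when the weights are equal. As in [13], we compare the two sides of (6).

**Lemma 2 (Bhattacharyya Relations):** Let $u=000u'$ and $v=111v'$ have the same length and the same weight. If $A(v')+B(u')\le7$, then $u\preceq_Zv$.

*Proof.* Let $s=Z(W)^2$, and let $w$ and $z$ be the common numbers of ones and zeros. We have $A(v)=A(v')/8$ and $B(u)=B(u')/8$. From (4)–(6) and $1-Z\le1-Z^2$, we obtain
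$$Z(W^v)^2\le\big(2^{A(v')/4}s\big)^{2^w},\qquad Z(W^u)^2\ge\big(1-(1-s)^8\big)^{2^w},$$
$$1-Z(W^u)\le\big(2^{B(u')/8}(1-s)\big)^{2^z},\qquad 1-Z(W^v)\ge(1-s^4)^{2^z}.$$
Thus, $Z(W^v)\le Z(W^u)$ follows from either of the inequalities
$$2^{A(v')/4}\le\sum_{i=0}^7(1-s)^i,\qquad 2^{B(u')/8}\le\sum_{i=0}^3s^i.$$
The first sum decreases with $s$ and the second one increases. It is therefore enough to find one value of $s$ at which both inequalities hold.

If $A(v')\le4$, take $s=0.49$. The sums exceed $2.03>2$ and $1.84>2^{7/8}$. Otherwise $B(u')\le3$, and we take $s=0.25$. The sums exceed $3.59>2^{7/4}$ and $1.32>2^{3/8}$. ∎

*Proof of Theorem 2.* We map each word to a *template* over the alphabet $\{0,1,*\}$. Read the word from right to left, and keep a state $(a,b)$ that starts at $(1,1)$. Copying a $0$ into the template changes the state to $(a+1,b/2)$, and copying a $1$ changes it to $(a/2,b+1)$. Repeat the following step until the word is exhausted.

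- If $a+b>7$, or if fewer than three bits remain, copy one bit.
- Otherwise, read three bits. If they are $000$ or $111$, write $*$ and change the state to $(a+3,b+3)$. If not, copy them.

The state depends only on the part of the template written so far. By induction, $a$ and $b$ are upper bounds on $A$ and $B$ of the suffix read so far, however its stars are filled.

Two distinct words with the same template first differ at a star, so they have the form $p\,000u'$ and $p\,111v'$ with $A(v')+B(u')\le7$. By Lemma 2, the words with a given template and a given weight form a chain, in lexicographic order.

To count the templates, put $S=a+b$ and $\lambda=1.952$. Note that $S\ge2$ at all times. We claim that, with $\ell$ bits left to read, there are at most $\lambda^\ell(24+S)$ ways to complete the template. This is clear for $\ell\le2$. For $\ell\ge3$, we use induction and add up the quantity $24+S$ over the states that can follow.

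- If $S>7$, the two outcomes contribute $50+3S/2\le\lambda(24+S)$.
- If $2\le S\le7$, copying each of the eight triples would give new values of $S$ with total $27S/8+37/2$. The triples $000$ and $111$ account for $9S/8+6$ of this total, and the star that replaces them gives $S+6$. The seven outcomes therefore contribute $186.5+3.25S\le\lambda^3(24+S)$.

This proves the claim. Hence, there are at most $26\lambda^n$ templates and at most $26(n+1)\lambda^n$ chains. Since $\log\lambda<0.965$, the bound on the evaluations follows from Section II-D.

For the lower bound, we compare the polynomials $f_u$ near the two endpoints, as was done for individual pairs in [12]. Consider the words made of a fixed prefix of $n\bmod5$ bits and of $\lfloor n/5\rfloor$ blocks from $\{01100,10001\}$. Take two of them and remove their common prefix, which acts as a bijection on erasure probabilities. We are left with $u=01100\cdots$ and $v=10001\cdots$. These words have the same number $w$ of ones and the same number $z$ of zeros. By Example 1, $A(u)=A(v)$ and
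$$B(v)-B(u)\ge8^{-1}-\sum_{i\ge2}8^{-i}>0.$$
As $x\to1$, the two sides of the second bound in (4) have ratio tending to $1$. Hence, $f_v(x)<f_u(x)$ near $1$. As $x\to0$,
$$f_v(x)=\big(2^{A(v)}x\big)^{2^w}\big(1+O(x^2)\big),\qquad f_u(x)=\big(2^{A(u)}x\big)^{2^w}(1-x/2)^{2^w}\big(1+O(x^2)\big).$$
Hence, $f_u(x)<f_v(x)$ near $0$, and the two words are incomparable. ∎

The templates can be listed in time polynomial in $n$ per template. The $i$-th element of a chain is found by unranking a binary word of fixed weight. Thus, the work outside the evaluations is also $O(N^{0.97})$, and the maximum matching computation of [1], for which the bound given there is $O(N^{5/2})$, is not needed.

## V. Conclusions

We have shown that the universal degradation order of polar codes has width $(4\sqrt3/\pi+o(1))N/\log^2N$. The left-swap rule already gives all relations within a weight, and the relations across weights improve the bound of [1] by a factor of order $\sqrt{\log N}$. The universal Bhattacharyya order is much richer, and it yields an exact construction from $O(N^{0.97})$ evaluations.

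These results are asymptotic. The constants have not been optimized, and we do not claim a gain at practical block lengths. The lower bounds concern the universal orders. They do not restrict algorithms that use numerical information about a particular channel.

The exponent of the width of $\preceq_Z$ remains open between $1/5$ and $0.965$. A complete description of $\preceq_{\rm deg}$ across different weights is also open.

## Appendix

### A. Equal Weights: Proof of Theorem 3

The implications (i)⇒(ii)⇒(iii) are clear. Let $w$ and $z$ be the common numbers of ones and zeros, and let $p_j(u)$ be the position of the $j$-th one of $u$. Condition (i) says that $p_j(v)\le p_j(u)$ for all $j$. Assume instead that $p_j(u)<p_j(v)$ for some $j$. We construct a channel that violates (iii).

Choose $\xi_1,\dots,\xi_K\in(0,1)$ such that $1,\xi_1,\dots,\xi_K$ are linearly independent over $\mathbb Q$. The available *labels* are $0$ and, for each index $i$, the two numbers
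$$1-\xi_i\qquad\text{and}\qquad1+(2^j-1)\xi_i.$$
Given a labeling of the leaves, assign a value to every node by adding at sum nodes and taking the minimum at check nodes. Let $X$ be the value of the root. Call the labeling *balanced* if the two children of every check node have the same value.

Two facts follow by induction on the height. First, the sum of all labels is at least $2^zX$, with equality exactly for balanced labelings. Second, in a balanced labeling, the labels of any selection of a node add up to the value of that node.

Let $\nu(u)$ and $\nu(v)$ count the balanced labelings with $X=2^w$ in the two trees.

*Lower bound on $\nu(u)$.* Each of the $2^{n-p_j(u)}$ subtrees of height $p_j(u)$ has $2^j$ columns. For each subtree, pick an index $i$. Give the label $1+(2^j-1)\xi_i$ to its first column, and the label $1-\xi_i$ to its other columns. Every subtree is then balanced and has value $2^j$. So the whole tree is balanced and has value $2^w$. Hence,
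$$\nu(u)\ge K^{2^{n-p_j(u)}}.$$

*Upper bound on $\nu(v)$.* Take a labeling counted by $\nu(v)$, and an index $i$ that it uses. Consider the nodes that have a leaf of index $i$ in their subtree and whose value has $\xi_i$-coefficient zero. The root is such a node, and no leaf is. Pick one of minimal height $h$.

One of its children has a leaf of index $i$ in its subtree, so this child has a nonzero coefficient. By balance, the chosen node is a sum node. Every row of its subtree therefore contains a selection of that child, and hence contains a leaf of index $i$.

The coefficients along the row add up to zero, and each leaf of index $i$ contributes $-1$ modulo $2^j$. Thus, every row of the subtree contains at least $2^j$ leaves of index $i$. In particular, $v_1\cdots v_h$ has at least $j$ ones. It follows that $h\ge p_j(v)$, and that the subtree has at least $2^{p_j(v)-j}$ rows.

We conclude that each index in use occupies at least $2^{p_j(v)}$ leaves. At most $2^{n-p_j(v)}$ indices are used, and so
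$$\nu(v)\le(2N+1)^NK^{2^{n-p_j(v)}}.$$
Fix $K$ so large that $\nu(u)>\nu(v)$.

*The channel.* Draw the labels independently. Give each nonzero label $x$ the probability $\varepsilon^x$, and give the label $0$ the remaining probability. A labeling with $X\ge2^w$ has total at least $N$, with equality exactly when it is counted by $\nu$. Hence, in each of the two trees,
$$\mathbb P(X\ge2^w)=(\nu+o(1))\,\varepsilon^N\qquad(\varepsilon\to0).$$
Fix $\varepsilon$ so small that this probability is larger for $u$ than for $v$.

Let $W$ be the finite mixture of binary symmetric channels in which $|L|$ equals $T$ times the label. As $T\to\infty$, the probability that some leaf has $L<0$ tends to zero. For nonnegative inputs, the output of a check node is within $\ln2$ of the minimum. Hence, $L_{\rm root}=TX+O(1)$ with probability tending to one.

Choose $x_0\in(0,2^w)$ such that, in both trees, $X$ takes no value in $[x_0,2^w)$. Set $d=\tanh(Tx_0/2)$. By bounded convergence, in each tree,
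$$(1-d^2)\,\mathbb E\frac{D^2}{1-d^2D^2}\ \longrightarrow\ \mathbb P(X\ge2^w).$$
Fix $T$ so large that the left side is larger for $W^u$ than for $W^v$.

Finally, view the channel input as a sign, and let a uniform bit choose its mean to be $d+\eta$ or $d-\eta$. A second-order expansion of the binary entropy shows that, as $\eta\to0$, the mutual information in nats between this bit and the output is
$$\frac{\eta^2}{2}\,\mathbb E\frac{D^2}{1-d^2D^2}+o(\eta^2).$$
Thus, $W^v$ is not less noisy than $W^u$. ∎

### B. Different Weights: Proof of Theorem 4

We verify the criterion of Proposition 1 through tail estimates. This is in the spirit of the comparison of repeated experiments in [18], but here the estimates must hold for all $W$ at once.

Throughout, $w=w(u)$ and $z=z(u)$, so that $w(v)\ge w+1$ and $z(v)\le z-1$. If $w=0$, the claim follows from Proposition 2. Otherwise, the bound on $B^*(u)$ forces $u$ to start with at least $192$ zeros. We may assume that $W$ is neither perfect nor useless. We abbreviate $\tau_{W^{u0}}$ and $\tau_{W^{v0}}$ by $\tau_{u0}$ and $\tau_{v0}$.

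The first lemma settles all values of $d$ except those far in the upper tail of $W^{u0}$.

**Lemma 3 (Lower Tail):** For every $d\in(0,1)$, either $\tau_{u0}(d)\le\tau_{v0}(d)$ or $\tau_{u0}(d)\le\exp(-2^{z-8})$.

*Proof.* For a channel $V$ and $t\in(0,1)$, let $\psi_V(t)=\mathbb E\min\{1,\rho/t\}$. Put $r=(1-d)/(1+d)$. Since $\frac{1-D}{1-d}=\frac\rho r\cdot\frac{1+D}{1+d}$, we have
$$\psi_V(r)\le1-\tau_V(d)\le2\psi_V(r).\tag{7}$$

At a sum node, $\rho\ge\rho_1\rho_2$ gives $\psi_{V^1}(t^2)\ge f_1(\psi_V(t))$. At a check node, $\rho=(\rho_1+\rho_2)/(1+\rho_1\rho_2)\ge\max\{\rho_1,\rho_2\}$. Moreover, if $a=\rho_1/t$ and $b=\rho_2/t$ are both at most $1$, then
$$\rho/t\ge\frac{a+b}{1+ab}\ge a+b-ab.$$
Hence, $\psi_{V^0}(t)\ge f_0(\psi_V(t))$. Setting $\ell=2^w$, $\omega=r^{1/\ell}$ and $p=\psi_W(\omega)>0$, we obtain
$$1-\tau_{u0}(d)\ge f_{u0}(p).$$

If $p>2^{-8}$, then (4) and $B(u)\le B^*(u)\le2^{-9}$ give
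$$\tau_{u0}(d)\le\big(2^{B(u)}(1-p)\big)^{2^{z+1}}\le\exp(-2^{z-8}).$$

Assume now that $p\le2^{-8}$. By (5) with $k=8$,
$$1-\tau_{u0}(d)\ge\big(1-(1-p)^{256}\big)^\ell\ge(128p)^\ell.$$
We claim that there is $\alpha\in(0,1/2]$ for which the moment $\zeta=\mathbb E e^{-\alpha L}$ of $W$ satisfies $\zeta^2\le16p\,\omega^\alpha$. By (1), $\zeta\le2\,\mathbb E\rho^\alpha$.

- If $p\ge\sqrt\omega$, choose $\alpha$ with $\omega^\alpha=p$. Then $\mathbb E\rho^\alpha\le\mathbb P(\rho>\omega)+\omega^\alpha\le2p$.
- If $p<\sqrt\omega$, choose $\alpha=1/2$. By Jensen's inequality, $\mathbb E\sqrt\rho\le p+\sqrt{\omega p}\le2\omega^{1/4}\sqrt p$.

The claim follows in both cases. In particular, $2\zeta\le1$. Using (7), (3), $A(v0)\le1$ and $2^{w(v)}\ge2\ell$, we get
$$1-\tau_{v0}(d)\le2r^{-\alpha}(2\zeta)^{2^{w(v)}}\le2\big(4\omega^{-\alpha}\zeta^2\big)^\ell\le2(64p)^\ell\le1-\tau_{u0}(d).\qquad∎$$

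For the upper tail, we compare the moments of $D$. For $s>0$, define
$$\Lambda_V(s)=-\ln\mathbb E D^s=-\ln\mathbb E e^{-sG},$$
so that $\Lambda_{V^0}=2\Lambda_V$.

Let $\kappa=2^{-15}$ and $\theta=\kappa^2$. For $x\ge0$, let
$$c(x)=-\ln\mathbb P(G\le\theta e^{-x}),$$
where the probability refers to $W$. Call $x$ *costly* if $c(x)\ge\kappa$, and *free* otherwise. Set $\bar c(x)=c(x)$ in the first case and $\bar c(x)=0$ in the second. Define
$$C_j(x)=\inf\Big\{\sum_{i=1}^J\bar c(x_i):\ 1\le J\le2^j,\ x_i\ge0,\ \sum_{i=1}^Jx_i\ge x\Big\},$$
$$\Phi_j(s)=\min\Big\{\Lambda_W(s),\ \inf_{x\ge0}\big[C_j(x)+s\theta e^{-x}\big]\Big\}.$$
Informally, $C_j(x)$ is the cost per row of gaining $x$ in log-likelihood ratio from at most $2^j$ columns.

The function $C_j$ is nondecreasing, and it takes values in $\{0\}\cup[\kappa,\infty]$. We extend it to $x=\infty$ by taking the limit. The definitions also give $C_j\le c$, $C_{j+1}(x+x')\le C_j(x)+C_j(x')$ and $\Phi_{j+1}\le\Phi_j$.

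**Lemma 4 (Moments of $W^u$):** If $\Phi_w(s)\ge\kappa/2$, then $\Lambda_{W^u}(s)\ge0.99\cdot2^z\,\Phi_w(s)$.

*Proof.* We first show that a sum node with inputs $G_1\le G_2$ satisfies
$$G\ge\frac{G_1G_2}{2+G_2},\tag{8}$$
where the values $0$ and $\infty$ are covered by taking limits. If $G_2\ge2$, then
$$D\le\frac{D_1+D_2}{1+D_1D_2}\le D_1\big(1+2e^{-G_2}\sinh G_1\big)\le D_1\Big(1+\frac{G_1}{G_2}\Big),$$
because $\sinh(y)/y$ is increasing. Hence, $G\ge G_1(1-1/G_2)$, which implies (8). If $G_2\le2$, the concavity of $\tanh$ gives
$$G\ge2\rho_1\rho_2\ge2\,\frac{G_1}{G_2}\tanh^2(G_2/2).$$
Then (8) follows from $\tanh^2y\ge y^2/(1+y^2)\ge y^2/(1+y)$ for $y\in[0,1]$.

We now go along the word $u$. Let $U$ be the channel obtained after a prefix with $j$ ones and $\log Q$ zeros. We maintain the statement
$$\Lambda_U(s)\ge aQ\,\Phi_j(s)\quad\text{for all }s>0\text{ with }\Phi_j(s)\ge\kappa/2.\tag{9}$$
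It holds with $a=1$ for the empty prefix, and appending a $0$ preserves it. We show that appending a $1$ preserves it with $a-4\varepsilon$ in place of $a$, where $\varepsilon=Q^{-1/6}$. This proves the lemma, since the total loss is $4B^*(u)<0.01$.

Whenever a $1$ is appended, we have $\varepsilon\le2^{-32}$. Therefore,
$$\varepsilon^5Q\theta\ge4,\qquad e^{-\kappa(1/\varepsilon-1)}\le\varepsilon\kappa,\qquad\ln(2+\varepsilon^{-2})\le\varepsilon Q\kappa/2.\tag{10}$$

*A tail bound for $U$.* Let $X=\ln(\varepsilon^2Q\theta/G)$, where $G$ refers to $U$. Take $x\ge0$ and a finite $C$ with $\kappa\le C\le C_j(x)$. Choose $s'$ such that $s'\theta e^{-x}=C/\varepsilon$.

Every term $C_j(x')+s'\theta e^{-x'}$ is at least $C$, as one sees by distinguishing $x'\ge x$ from $x'<x$. Also, $e^{-\Lambda_W(s')}\le e^{-C}+e^{-C/\varepsilon}$, so (10) gives $\Lambda_W(s')\ge(1-\varepsilon)C$. Thus, $\Phi_j(s')\ge(1-\varepsilon)C\ge\kappa/2$. Markov's inequality and (9) yield
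$$\mathbb P(X\ge x)\le e^{\varepsilon QC-\Lambda_U(s')}\le e^{-(a-2\varepsilon)QC}.$$
Since $C_j$ is nondecreasing and has no values in $(0,\kappa)$, it follows that
$$\mathbb P\big(X\ge0,\ QC_j(X)>t\big)\le e^{-(a-2\varepsilon)t}\qquad\text{for all }t\ge0.$$
Integrating this bound, we get
$$\mathbb E\big[e^{(a-3\varepsilon)QC_j(X)};\,X\ge0\big]\le1/\varepsilon.\tag{11}$$

*The sum node.* Fix $s$ with $\Phi:=\Phi_{j+1}(s)\ge\kappa/2$. Let $G_1,G_2$ come from two independent copies of $U$, let $X_1,X_2$ be the corresponding values of $X$, and let $G$ now denote the output of the sum node. We split $\mathbb E e^{-sG}$ into two parts.

If $\max\{G_1,G_2\}\ge2/\varepsilon$, then (8) gives $G\ge\min\{G_1,G_2\}/(1+\varepsilon)$. By Jensen's inequality and (9), this event contributes at most
$$2e^{-\Lambda_U(s)/(1+\varepsilon)}\le2e^{-(a-3\varepsilon)Q\Phi}.$$

If $\max\{G_1,G_2\}<2/\varepsilon$, then $X_1,X_2\ge0$ by (10). Furthermore, (8) and (10) give
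$$G\ge\varepsilon G_1G_2/4\ge Q\theta e^{-X_1-X_2}.$$
By the definition of $\Phi_{j+1}$, we have $sG\ge Q\big(\Phi-C_j(X_1)-C_j(X_2)\big)$. Since $e^{-sG}\le e^{-(a-3\varepsilon)sG}$, inequality (11) shows that this event contributes at most $\varepsilon^{-2}e^{-(a-3\varepsilon)Q\Phi}$.

By the last inequality in (10), the two contributions add up to at most $e^{-(a-4\varepsilon)Q\Phi}$. ∎

**Lemma 5 (Moments of $W^v$):** For $s\ge1$, we have $\Lambda_{W^v}(s)\le1.01\cdot2^{z-1}\Phi_w(s)+1$.

*Proof.* Erasing leaves degrades the channel at the root. By Proposition 1, it can only increase $\Lambda(s)$. Erasing all columns but one gives
$$\Lambda_{W^v}(s)\le2^{z(v)}\Lambda_W(s)\le2^{z-1}\Lambda_W(s).$$
It remains to take $x_1,\dots,x_J\ge0$ of finite cost, with $J\le2^w$ and $\sum_ix_i\ge x$, and to prove that
$$\Lambda_{W^v}(s)\le2^{z-1}\Big(1.01\sum_i\bar c(x_i)+s\theta e^{-x}\Big)+1.\tag{12}$$

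Say that $x_i$ is *planted* in a column if all the $2^{z(v)}$ leaves of that column have $L>0$ and $G\le\theta e^{-x_i}$. If $x_i$ is costly, a given leaf has this property with probability at least $(1-\theta/2)e^{-c(x_i)}\ge e^{-1.01c(x_i)}$. Assign the costly entries to distinct columns, and let $\mathcal E$ be the event that all of them are planted. Then
$$\mathbb P(\mathcal E)\ge\exp\Big(-1.01\cdot2^{z-1}\sum_i\bar c(x_i)\Big).$$
Thus, (12) follows if we show that, possibly after some erasures,
$$G_{\rm root}\le2^{z-1}\theta e^{-x}\tag{13}$$
holds with probability at least $1/2$ given $\mathcal E$.

*Case 1: all entries are costly.* Number the columns so that the columns below each node form a dyadic interval. Assign the entries to the first $J$ columns, and erase the other columns. On $\mathcal E$, all log-likelihood ratios are nonnegative, and both operations in (2) are then monotone. We may therefore replace $G$ at each planted leaf by its upper bound $\theta e^{-x_i}$.

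At any height, the value of $G$ at a node now depends only on its interval of columns. We follow the product of these values over the intervals that are not entirely erased.

A level of sum nodes does not increase the product. Indeed, if one input is erased, the other passes through. Otherwise, with $t=\tanh(G_2/2)$, we have
$$\tanh(G/2)=t\tanh(G_1/2)\le\tanh(tG_1/2),$$
so that $G\le G_1G_2$.

A level of check nodes at position $i$ of $v$ doubles each factor. The number of factors is $\lceil J2^{-w_i}\rceil\le1+(J-1)2^{-w_i}$, where $w_i$ refers to $v$. Hence,
$$G_{\rm root}\le2^{z(v)+(J-1)A(v)}\,\theta^Je^{-x}\le2^{z-1}\theta e^{-x}.$$

*Case 2: there are $J_0\ge1$ free entries.* In this case we erase nothing. Let $x_0$ be the largest free entry, and put $\eta=\theta e^{-x_0}$. Since $\eta\le\kappa^2$, there is $\alpha\in(0,1/2]$ with $\eta^\alpha=\kappa$. For the channel $W$ we have $\mathbb P(G>\eta)\le\kappa$. So (1) and $\rho\le G$ give $\mathbb E e^{-\alpha L}\le3\kappa$.

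Let $F$ be the number of columns to which no costly entry is assigned. As $2^{w(v)}\ge2J$, we have $F\ge2^{w(v)-1}$ and $F\ge2J_0$. Since $A(v)\le1/2$, the root has at most $2^F$ selections. Let $y$ be the sum of the costly entries. By (3),
$$\mathbb E\big[e^{-\alpha L_{\rm root}}\,\big|\,\mathcal E\big]\le(6\kappa)^Fe^{-\alpha y}\le\tfrac12\,\kappa^{F/2}e^{-\alpha y}.$$
By Markov's inequality, with conditional probability at least $1/2$,
$$e^{-L_{\rm root}}\le\eta^{F/2}e^{-y}\le\eta^{J_0}e^{-y}\le\theta e^{-x}.$$
On this event $G_{\rm root}\le2\,\mathrm{artanh}(\theta e^{-x})\le4\theta e^{-x}$, which implies (13). ∎

*Proof of Theorem 4.* Lemmas 4 and 5 give
$$\Lambda_{W^v}(s)\le0.52\,\Lambda_{W^u}(s)+\kappa2^z\qquad(s\ge1).\tag{14}$$
Fix $d=e^{-g}\in(0,1)$. By Lemma 3, we may assume that $\tau_{u0}(d)=e^{-H}$ with $2^{z-8}\le H<\infty$. In particular, $H\ge2^{184}$ and $\kappa2^z\le H/128$.

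For every $\sigma\ge0$, we have $(D-d)_+/(1-d)\le D(D/d)^\sigma$. Taking expectations for $W^{u0}$ gives $2\Lambda_{W^u}(1+\sigma)\le H+\sigma g$. By (14),
$$\Lambda_{W^v}(1+\sigma)\le0.27\,(H+\sigma g).\tag{15}$$

For the channel $W^v$, let $\mu(t)=\mathbb E[D;\,G\le t]$. We claim that for every $\sigma\ge0$ there is $t\ge0$ with
$$-\ln\mu(t)+\sigma t<0.3\,(H+\sigma g).\tag{16}$$
Otherwise, with $K=0.3(H+\sigma g)$, we would have $e^{-\sigma t}\le\min\{1,e^{-K}/\mu(t)\}$ for all $t$. This would give
$$e^{-\Lambda_{W^v}(1+\sigma)}=\int_{[0,\infty)}e^{-\sigma t}\,d\mu(t)\le\int_0^1\min\{1,e^{-K}/y\}\,dy=(1+K)e^{-K}<e^{-0.9K},$$
which contradicts (15).

Consider the points $(-\ln\mu(t),t)$ with $\mu(t)>0$, all of which lie in the nonnegative quadrant. By (16) and the separation theorem, some convex combination of them is at most $(0.31H,0.31g)$ in both coordinates. By moving down to the boundary of the polygon spanned by the points involved, we may assume that it combines at most two points.

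If one of the two weights is at least $2/3$, take the corresponding point twice. Otherwise both weights exceed $1/3$, and we take each point once. In either case, we obtain $t_1,t_2$ with
$$t_1+t_2\le0.93g,\qquad\mu(t_1)\mu(t_2)\ge e^{-0.93H}.$$

At the final check node, $D$ multiplies and $G$ adds. Hence, the channel $W^{v0}$ satisfies $\mathbb E[D;\,G\le0.93g]\ge e^{-0.93H}$. On the event $G\le0.93g$,
$$\frac{D-d}{1-d}\ge D\,\frac{1-d^{0.07}}{1-d}\ge0.07D.$$
Therefore, $\tau_{v0}(d)\ge0.07e^{-0.93H}\ge e^{-H}=\tau_{u0}(d)$. Proposition 1 gives $W^{u0}\preceq W^{v0}$. ∎

### C. Asymptotic Formula for $m(n)$: Proof of Lemma 1

Put $j'=j-(n+1)/2$. By Fourier inversion, the fraction of words with weight $w$ and position sum $\sigma$ is
$$\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}e^{-i\alpha(w-n/2)-i\beta(\sigma-w(n+1)/2)}\prod_{j=1}^n\cos\frac{\alpha+j'\beta}2\,d\alpha\,d\beta.$$
Let $\Delta=\sum_j\cos(j'\beta)=\sin(n\beta/2)/\sin(\beta/2)$. Since $|\cos y|\le e^{-(\sin^2y)/2}$, the product has modulus at most $e^{-(n-\Delta\cos\alpha)/4}$.

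For $|\beta|\ge2\pi/n$, we have $|\Delta|\le n/2$, so this range contributes at most $e^{-n/8}$. For $|\beta|\le2\pi/n$, we have $0\le\Delta\le n-\Omega(n^3\beta^2)$. Hence, $n-\Delta\cos\alpha=\Omega(n\alpha^2+n^3\beta^2)$ in this range.

Substitute $\alpha=a/\sqrt n$ and $\beta=b/n^{3/2}$. The product converges to $e^{-a^2/8-b^2/96}$, and the convergence is dominated. Uniformly in $w$ and $\sigma$, the fraction is therefore at most
$$\frac{\sqrt{8\pi}\,\sqrt{96\pi}+o(1)}{4\pi^2n^2}=\frac{4\sqrt3/\pi+o(1)}{n^2}.$$
For $w=\lfloor n/2\rfloor$ and $\sigma=\lfloor w(n+1)/2\rfloor$, the phase factor tends to $1$, so this bound is attained asymptotically. ∎
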